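\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{palatino}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

{\theorembodyfont{\rmfamily}
\theoremstyle{plain}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Zt}{{\mathbb{Z}_2}}
\newcommand{\e}{\varepsilon}
\newcommand{\oa}{{\overline{\alpha}}}
\newcommand{\qed}{\hfill \mbox{$\Box$}\medskip}
\newenvironment{proof}{\noindent {\bf Proof:}}{\qed \par}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE \bf A gluing proof of the GKM theorem for noncompact spaces and
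their real loci}
\bigskip\\
December 2026\footnote{{\it MSC 2020 Subject Classification}: Primary:
55N91. Secondary: 53D20.
\newline \mbox{~~~~} {\it Keywords:} equivariant cohomology, GKM graph,
Morse theory, real loci}
\bigskip

{\small
\begin{quote}
\noindent {\em Abstract.} Let $M$ be a Hamiltonian $T$ space with
finitely many fixed points and pairwise relatively prime isotropy
weights, and suppose that a generic component of the moment map is
proper and bounded below. Harada and Holm proved that $H^*_T(M;\Z)$ is
the cohomology of the GKM graph of $M$. We give a short proof. It
consists of one Mayer-Vietoris argument, repeated at each critical
level, which yields injectivity and the image together. The same
argument proves their mod $2$ theorem for the real locus of an
antisymplectic involution.
\end{quote}
}
\bigskip

\tableofcontents

\section{Introduction}\label{sec:intro}

This article gives a short proof of the two main results of Harada and
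Holm \cite{HH}. The first extends the theorem of Goresky, Kottwitz, and
MacPherson \cite{GKM} to Hamiltonian $T$ spaces that need not be compact,
with integer coefficients. The second extends the mod $2$ theorem for
real loci \cite{BGH, Sch} to the same setting. We obtain both, under
their original hypotheses, from a single statement about invariant Morse
functions.

Let us recall what the first result says. A class $u\in H^*_T(M;\Z)$ has
a value $u(p)$ in the polynomial ring $H^*_T(pt;\Z)$ at each fixed point
$p$. If $p$ and $q$ are the poles of an invariant $2$-sphere that $T$
rotates with weight $\alpha$, then $u(p)\equiv u(q)$ modulo $\alpha$.
The theorem asserts that every family of polynomials satisfying these
congruences is the family of values of exactly one class. The hypotheses
are that $M^T$ is finite, that the weights at each fixed point are
pairwise relatively prime, and that a generic component of the moment map
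is proper and bounded below.

The proofs we know first show that restriction to $M^T$ is injective, and
then find its image by a second argument. The proof in \cite{HH} follows
Tolman and Weitsman \cite{TW}. One induction proves Kirwan's injectivity
theorem \cite{Kir}, another compares $M$ with its one-skeleton, and the
one-skeleton is then handled by a computation for $\C P^1$. The proof of
Chang and Skjelbred \cite{CS} rests on freeness and the localization
theorem; see \cite[Corollary~2.2]{FP} and \cite[Theorem~7.3.4]{AF} for
integral versions. The most economical proof we know is that of Harada,
Henriques, and Holm \cite{HHH}, which applies to more general spaces and
cohomology theories. It has three parts: an induction for injectivity
(their Theorem~2.3), a computation for spaces with two strata
(Lemma~3.5), and a second induction that compares exact sequences of
pairs with exact sequences of graph cohomology (Theorem~3.1). To apply it
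to a manifold, one must also arrange that the attaching maps collapse
certain circles to fixed points.

Our observation is that these parts merge if one works on the boundary of
each Morse cell, instead of collapsing that boundary. The boundary is a
linear sphere, and its equivariant cohomology is a quotient of the
polynomial ring. A class on the lower sublevel set therefore extends over
the cell, with a prescribed value at the center, in at most one way. It
does extend if it agrees with that value on the sphere. Relative
primality lets us test the agreement on one orbit for each weight, and on
such an orbit the test is exactly a GKM congruence.

There is thus one induction and no diagram chase. We need no separate
injectivity theorem, no relative cohomology groups, and no computation
for $\C P^1$ or the one-skeleton. The tools are the Gysin sequence of a
linear sphere, the Mayer-Vietoris sequence, and the cell attachment
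theorem of equivariant Morse theory. For the real locus we also avoid
the convexity theorem of Duistermaat \cite{Dui} and the symplectic cuts
used in \cite{HH}.

The ingredients have earlier sources, and what we contribute is the
shorter route through them. The Morse induction and the use of unique
factorization come from \cite{TW}, and the nonvanishing of the Euler
class in Lemma~\ref{lem:sphere} is the simplest case of the principle of
Atiyah and Bott \cite[Proposition~13.4]{AB}. Vezzosi and Vistoli
\cite{VV} reconstruct equivariant $K$-theory from strata as an iterated
fiber product, much as we do for cells. Braden and MacPherson
\cite[\S1.6]{BM} detect intersection cohomology classes of a punctured
slice on its one-dimensional orbits. They deduce this from the GKM
theorem, whereas we prove the linear case directly and deduce the GKM
theorem from it.

In Section~\ref{sec:gkm} we prove the gluing result,
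Proposition~\ref{prop:glue}, and the noncompact GKM theorem,
Theorem~\ref{thm:gkm}. Section~\ref{sec:examples} illustrates the
argument. In Section~\ref{sec:real} we treat the real locus, in
Theorem~\ref{thm:real} and Corollary~\ref{cor:halve}. Fixed points are
isolated throughout. We do not revisit the intermediate statements of
\cite{HH} about larger fixed sets, since we have no need of them.

\section{GKM theory by gluing}\label{sec:gkm}

We treat tori and their real analogues together. The group $G$, the
coefficient ring $k$, and the integer $d$ are as in one of two cases:
\begin{itemize}
\item $G$ is a compact torus, $k=\Z$ or $\Zt$, and $d=2$;
\item $G=(\Zt)^r$, $k=\Zt$, and $d=1$.
\end{itemize}
Cohomology has coefficients in $k$. The ring $R:=H^*_G(pt)$ is a
polynomial ring over $k$, so it is a unique factorization domain. We
write $u(p)\in R$ for the restriction of a class $u$ to a fixed point
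$p$.

A {\em weight} is a nontrivial character $\alpha:G\to S^{d-1}$. It
defines a representation $L_\alpha$ on $\C$ if $d=2$, and on $\R$ if
$d=1$. We also write $\alpha$ for the Euler class of $L_\alpha$ in
$H^d_G(pt)$. A real representation without nonzero fixed vectors has the
form $V=L_{\alpha_1}\oplus\cdots\oplus L_{\alpha_n}$, where the weights
are determined up to order and sign. We call $V$ {\em coprime} if the
$\alpha_i$ are nonzero and pairwise relatively prime in $R$. The unit
disc and sphere of $V$ are denoted $D(V)$ and $S(V)$. Note that
$S(L_\alpha)$ is a single orbit, with stabilizer $\ker\alpha$.

The following lemma is the only cohomology computation we need.

\begin{lemma}\label{lem:sphere}
Let $V=L_{\alpha_1}\oplus\cdots\oplus L_{\alpha_n}$. The kernel of
$R\to H^*_G(S(V))$ is generated by $\alpha_1\cdots\alpha_n$. If $V$ is
coprime, then this map is onto, and a class on $S(V)$ that vanishes on
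every orbit $S(L_{\alpha_i})$ is zero.
\end{lemma}

\begin{proof}
If $V=0$ the sphere is empty and the statement is trivial. Otherwise the
sphere bundle $S(V)\times_G EG\to BG$ has Euler class
$e=\alpha_1\cdots\alpha_n$, and its Gysin sequence \cite[\S\S9, 12]{MS}
is
$$
R\stackrel{e}{\longrightarrow}R\longrightarrow H^*_G(S(V))
\longrightarrow R\stackrel{e}{\longrightarrow}R .
$$
This gives the kernel, and gives surjectivity when $e\neq0$. By the case
$n=1$, an element of $R$ vanishes on $S(L_{\alpha_i})$ exactly when it is
divisible by $\alpha_i$. If $V$ is coprime, an element divisible by every
$\alpha_i$ is divisible by $e$.
\end{proof}

We next define the graph of a $G$ manifold $X$ with finitely many fixed
points.

\begin{definition}\label{def:graph}
An {\em edge} of weight $\alpha$ is an invariant submanifold of $X$ that
is equivariantly homeomorphic to the $d$-sphere $S(L_\alpha\oplus\R)$.
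Its {\em ends} are its two fixed points. The {\em GKM graph} $\Gamma$ has
these edges and the vertex set $X^G$, and its cohomology is
$$
H^*(\Gamma):=\left\{ g:X^G\to R\ \left|\
\begin{array}{c} g(p)\equiv g(q) \pmod\alpha \mbox{ for every edge}\\
\mbox{of weight $\alpha$ with ends $p$ and $q$}\end{array}\right.\right\}.
$$
\end{definition}

For a torus, the edges are the copies of $\C P^1$ in the one-skeleton, so
this is the graph cohomology of \cite{HH}.

Call an equivariantly embedded copy of $D(L_\alpha)$ a {\em cap}. A cap
contracts equivariantly to its center $q$. Hence, for any class $u$
defined on the cap,
\begin{equation}\label{eq:cap}
u \mbox{ restricts on the boundary } S(L_\alpha)
\mbox{ to the image of } u(q)\in R.
\end{equation}
An edge consists of two caps with the same boundary. By \eqref{eq:cap}
and Lemma~\ref{lem:sphere}, restriction to the fixed points is therefore
a ring homomorphism
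$$
\imath^*:H^*_G(X)\longrightarrow H^*(\Gamma).
$$

From now on we make the following assumption.
\begin{quote}
$(*)$ \ The function $f:X\to\R$ is an invariant Morse function, proper
and bounded below. Its critical set is finite and equal to $X^G$, and
$T_pX$ is coprime for every $p\in X^G$.
\end{quote}
Fix an invariant Riemannian metric, and put
$X_a:=\{x\in X\mid f(x)\leq a\}$. Let $V_p\subseteq T_pX$ be the negative
space of the Hessian at $p$. We call its weights {\em descending}. We use
the basic theorem of Morse theory \cite[\S3]{Mil}, in the equivariant
form due to Wasserman \cite[\S4]{Was}. It places no condition on the
weights.

\begin{theorem}[Wasserman]\label{thm:morse}
If $f$ has no critical value in $[a,b]$, where $a<b\leq\infty$, then
$X_a$ is an equivariant deformation retract of $X_b$.

Let $c$ be a critical value, and let $a=c-\e$ and $b=c+\e$ for small
$\e>0$. Then there are disjoint equivariantly embedded discs
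$D_p\cong D(V_p)$, centered at the critical points $p$ with $f(p)=c$,
such that $D_p\cap X_a$ is the boundary $S_p\cong S(V_p)$, and
$X_a\cup\bigcup_pD_p$ is an equivariant deformation retract of $X_b$.
\end{theorem}

Each descending weight gives an edge, as follows.

\begin{lemma}\label{lem:edge}
In the notation of Theorem~\ref{thm:morse}, let $\alpha$ be a descending
weight at $p$. The orbit $S(L_\alpha)\subseteq S_p$ bounds a cap in
$X_a$, whose center $q$ is joined to $p$ by an edge of weight $\alpha$.
This edge is the component of $X^{\ker\alpha}$ containing $p$.
\end{lemma}

\begin{proof}
Let $K=\ker\alpha$. Follow the downward gradient line $x(t)$, $t\geq0$,
from a point of the orbit. It stays in the compact set $X_a$, so it
converges to a critical point $q$. The flow is equivariant, so every
$x(t)$ has stabilizer $K$, and $f(x(t))$ is strictly decreasing. Hence
the orbits $G\cdot x(t)$, together with $q$, form a cap in $X_a$. This
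cap and the cap $D(L_\alpha)\subseteq D_p$ meet only in their boundary.
Their union is a topological copy $C\subseteq X^K$ of
$S(L_\alpha\oplus\R)$, with poles $p$ and $q$.

It remains to see that $C$ is a smooth submanifold. A weight that is
trivial on $K$ is a multiple of $\alpha$, so $(T_pX)^K=L_\alpha$ because
$T_pX$ is coprime. The component of $X^K$ containing $p$ is thus a smooth
$d$-dimensional submanifold. It contains the $d$-sphere $C$, which is
closed in it and, by invariance of domain, open. So it equals $C$.
\end{proof}

We now glue.

\begin{proposition}\label{prop:glue}
Under the assumption $(*)$, the map $\imath^*:H^*_G(X)\to H^*(\Gamma)$ is
an isomorphism.
\end{proposition}

\begin{proof}
Fix $g\in H^*(\Gamma)$. We show that each regular sublevel set carries
exactly one class whose values at the fixed points are given by $g$. This
is true for the empty set. By the first part of Theorem~\ref{thm:morse},
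it suffices to pass from $X_a$ to $X_b$ across one critical value. After
finitely many such steps we reach a deformation retract of $X$.

By Lemma~\ref{lem:sphere}, each map $R=H^*_G(D_p)\to H^*_G(S_p)$ is onto.
The Mayer-Vietoris sequence of $X_a\cup\bigcup_pD_p$ therefore reduces to
$$
0\longrightarrow H^*_G(X_b)\longrightarrow
H^*_G(X_a)\oplus\bigoplus_pR\longrightarrow
\bigoplus_pH^*_G(S_p)\longrightarrow0 .
$$
In other words, a class on $X_b$ is the same thing as a class on $X_a$
together with an element of $R$ for each $p$, agreeing with it on $S_p$.

Let $u$ be the unique class on $X_a$ with values $g$. A class on $X_b$
with values $g$ must be given by $u$ and the elements $g(p)$, which proves
uniqueness. For existence we need $u-g(p)$ to vanish on $S_p$. By
Lemma~\ref{lem:sphere}, we may check this on the orbit $S(L_\alpha)$ for
each descending weight $\alpha$. By Lemma~\ref{lem:edge} and
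\eqref{eq:cap}, the restriction of $u-g(p)$ to that orbit is the image of
$$
u(q)-g(p)=g(q)-g(p),
$$
where $q$ is joined to $p$ by an edge of weight $\alpha$. This difference
is divisible by $\alpha$, so its image is zero.
\end{proof}

The main theorem of \cite{HH} is a special case. Recall that a component
$\mu^\xi$ of a moment map is {\em generic} if its critical set is the
fixed point set.

\begin{theorem}\label{thm:gkm}
Let $M$ be a Hamiltonian $T$ space such that some generic component
$f=\mu^\xi$ of the moment map is proper and bounded below. Assume that
$M^T$ is finite, and that the isotropy weights at each fixed point are
pairwise relatively prime in $H^*_T(pt;\Z)$. Then restriction to $M^T$ is
an isomorphism of rings
$$
H^*_T(M;\Z)\cong H^*(\Gamma).
$$
\end{theorem}

\begin{proof}
The function $f$ is invariant. At a fixed point with weights $\alpha_i$,
its Hessian is a nonzero constant multiple of
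$\sum_i\langle\alpha_i,\xi\rangle|z_i|^2$. No coefficient
$\langle\alpha_i,\xi\rangle$ is zero, since otherwise the vector field
$\xi_M$, and with it $df$, would vanish along a surface. So the weights
are nonzero, $f$ is Morse, and $(*)$ holds with $G=T$ and $k=\Z$.
\end{proof}

\begin{remark}\label{rmk:descending}
The proof of Proposition~\ref{prop:glue} uses only the congruences along
the edges given by Lemma~\ref{lem:edge}. These congruences therefore
define $H^*(\Gamma)$. Moreover, the weights that are not descending were
used only to show that these edges are smooth components of fixed sets.
If we assume just that each $V_p$ is coprime, the same proof identifies
$H^*_G(X)$ with the ring defined by the congruences along the topological
spheres $C$. Compare \cite[Theorem~3.1]{HHH}.
\end{remark}

\begin{remark}
The comparison with the one-skeleton $\overline N$ is now a consequence.
The image of $H^*_T(\overline N;\Z)$ in $H^*_T(M^T;\Z)$ contains that of
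$H^*_T(M;\Z)$, and it lies in $H^*(\Gamma)$ by \eqref{eq:cap}. So the two
images agree.
\end{remark}

\section{Examples: cotangent bundles and products of spheres}
\label{sec:examples}

We give two examples with $k=\Z$. The first is a basic hypertoric
variety, and the second shows where gluing fails without relative
primality.

\begin{example}\label{ex:cotangent}
Let $T^{n+1}\times S^1$ act on $X=T^*\C P^n$, with $S^1$ rotating the
fibers, so that $R=\Z[t_0,\ldots,t_n,x]$. For a covector $\eta$ at $[z]$,
put
$$
f([z],\eta)=|\eta|^2+\frac{\sum_j j\,|z_j|^2}{\sum_j|z_j|^2}.
$$
The critical points are the coordinate points $p_0,\ldots,p_n$ of the
zero section. The weights at $p_i$ are $t_j-t_i$ and $x-t_j+t_i$ for
$j\neq i$, so $(*)$ holds. The descending weights are the $t_j-t_i$ with
$j<i$, and the corresponding edges are the coordinate lines. The cell at
$p_i$ is attached along a sphere with equivariant cohomology
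$R/\big(\prod_{j<i}(t_j-t_i)\big)$, and we find
$$
H^*_{T^{n+1}\times S^1}(X)\cong
\{(g_0,\ldots,g_n)\in R^{n+1}\mid g_i\equiv g_j \!\!\pmod{t_i-t_j}
\mbox{ for } i\neq j\}.
$$
If we forget the $S^1$ action, the weights come in opposite pairs and
$(*)$ fails. The descending weights are still relatively prime, so by
Remark~\ref{rmk:descending} the same congruences describe
$H^*_{T^{n+1}}(X)$.
\end{example}

\begin{example}
Let $T^2$ rotate the factors of $S^2\times S^2$ with weights $2t_1$ and
$2t_2$, as in \cite{TW}, and let $f$ be the sum of the heights. Let $g$
equal $2t_1t_2$ at the maximum $p$, and $0$ at the other three fixed
points. Then $g\in H^*(\Gamma)$. Below $p$ the gluing argument applies,
so a class with values $g$ would vanish there, and in particular on
$S_p$. But $2t_1t_2$ is not zero on $S_p$, because it is not divisible by
the Euler class $4t_1t_2$. Hence no such class exists.
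\end{example}

\section{The real locus}\label{sec:real}

Let $M$ and $f=\mu^\xi$ be as in Theorem~\ref{thm:gkm}. Suppose that
$\sigma$ is an antisymplectic involution of $M$ with
$\sigma(tx)=t^{-1}\sigma(x)$ for all $t\in T$ and $x\in M$. The real
locus $Q:=M^\sigma$ is a closed submanifold, preserved by the group
$T_\R:=\{t\in T\mid t^2=1\}$. We write $\oa$ for the restriction of a
weight $\alpha$ to $T_\R$, which we may identify with the reduction of
$\alpha$ mod $2$.

We assume throughout this section that the action is {\em mod $2$ GKM}.
This means that at each point of $M^T$ the reduced weights $\oa_i$ are
nonzero and distinct. As linear forms over $\Zt$, they are then pairwise
relatively prime. No further cohomological argument is needed, and we
only have to check $(*)$. That $f|_Q$ is Morse is due to Duistermaat
\cite{Dui}; we include the short verification.

\begin{lemma}\label{lem:real}
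The function $f|_Q$ satisfies $(*)$ for $G=T_\R$, and
$Q^{T_\R}=Q\cap M^T$. The descending weights of $f|_Q$ at such a point
are the reductions of the descending weights of $f$.
\end{lemma}

\begin{proof}
Since $Q$ is closed, $f|_Q$ is proper and bounded below. The involution
reverses both the symplectic form and the vector field $\xi_M$, so
$\sigma^*df=df$. At a point of $Q$, the form $df$ therefore vanishes on
the $(-1)$-eigenspace of $d\sigma$. It follows that the critical set of
$f|_Q$ is $Q\cap M^T$.

Let $p$ be a critical point, with $T_pM=\bigoplus_iL_{\alpha_i}$. These
planes are pairwise nonisomorphic real representations, and $d\sigma$
carries $L_{\alpha_i}$ to a copy of $L_{-\alpha_i}\cong L_{\alpha_i}$.
So it preserves each plane. It conjugates each rotation of the plane to
its inverse, so it fixes exactly a line, on which $T_\R$ acts by $\oa_i$.
Thus $T_pQ=\bigoplus_iL_{\oa_i}$ is coprime. The Hessian of $f$ is a sum
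of definite forms on the planes, so its restriction to $T_pQ$ is
nondegenerate, with the stated descending weights.

Finally, let $x\in Q^{T_\R}$. The downward gradient line of $f|_Q$ from
$x$ lies in $Q^{T_\R}$ and converges to a critical point. That point is
isolated in $Q^{T_\R}$, because its weights $\oa_i$ are nonzero. So it is
$x$ itself.
\end{proof}

Let $\Gamma_\R$ be the GKM graph of the $T_\R$ manifold $Q$. Its edges
are the circles in the one-skeleton of $Q$. Proposition~\ref{prop:glue},
with $d=1$, now gives the second main result of \cite{HH}.

\begin{theorem}\label{thm:real}
Let $M$ be a mod $2$ GKM Hamiltonian $T$ space as above, with real locus
$Q$. Then restriction to $Q^{T_\R}$ is an isomorphism of rings
$$
H^*_{T_\R}(Q;\Zt)\cong H^*(\Gamma_\R).
$$
\end{theorem}

To compare $Q$ with $M$ we take $M$ to be connected, as is implicit in
\cite{HH}. Otherwise $\sigma$ could exchange components.

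\begin{corollary}\label{cor:halve}
If $M$ is connected, then $M^T=Q^{T_\R}$, and there is a ring isomorphism
$$
H^{2*}_T(M;\Zt)\cong H^*_{T_\R}(Q;\Zt)
$$
dividing degrees by two.
\end{corollary}

\begin{proof}
All indices of $f$ are even, so attaching a cell never joins two
components. Hence $f$ has just one local minimum. Since $\sigma^*df=df$,
it is fixed by $\sigma$. Any other $p\in M^T$ is joined to a lower fixed
point $q$ by an edge $C$, of weight $\alpha$ say, as in
Lemma~\ref{lem:edge}. By induction on the value of $f$, we may assume
$\sigma(q)=q$. Now $\sigma$ preserves $M^{\ker\alpha}$, and so it
preserves the component $C$ containing $q$. It therefore fixes the other
end $p$. By Lemma~\ref{lem:real}, this proves $M^T=Q^{T_\R}$.

Let $\alpha$ be any descending weight at $p$, with edge $C$ ending at
$q$. Let $C_\R\subseteq Q^{\ker\oa}$ be the edge given by the descending
weight $\oa$. By the mod $2$ GKM condition, the component of
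$M^{\ker\oa}$ containing $p$ has tangent space $L_\alpha$. It contains
the sphere $C$, so it equals $C$. Hence $C_\R\subseteq C$, and $C_\R$
also ends at $q$.

Proposition~\ref{prop:glue} applies to $M$ with $k=\Zt$, as well as to
$Q$. By Remark~\ref{rmk:descending} and the previous paragraph, the two
rings are defined by congruences that correspond under the isomorphism
$H^{2*}_T(pt;\Zt)\to H^*_{T_\R}(pt;\Zt)$ sending $\alpha$ to $\oa$.
\end{proof}

\end{document}
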